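\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Polynomial centered colorings of minor-free graphs\\ without the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring is \emph{$p$-centered} if each connected subgraph with at most $p$ colors has a vertex whose color is unique in that subgraph. Pilipczuk and Siebertz proved that in every proper minor-closed class one can compute, in polynomial time, $p$-centered colorings with a number of colors polynomial in $p$. Their proof and its later improvements rest on the graph minor structure theorem of Robertson and Seymour. We give a short proof from first principles, whose only tool is breadth-first search. For $p\geq 2$, it colors an $n$-vertex $K_t$-minor-free graph with $p^{\Oh(t4^t)}$ colors in deterministic time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
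\end{abstract}

\section{Introduction}

Many theorems about graphs with an excluded minor are proved along the same route. One treats planar graphs, passes to surfaces, adds vortices and apices, and glues the pieces together using the structure theorem of Robertson and Seymour~\cite{RS}. Such a proof inherits the length of the graph minors series, and the resulting algorithm has to compute the decomposition. This paper gives a direct route to one such theorem. It concerns the following colorings, which Ne\v{s}et\v{r}il and Ossona de Mendez used to characterize classes of bounded expansion~\cite{NO08}.

\begin{definition}[\cite{NO06}]
A coloring of the vertices of a graph $G$ is \emph{$p$-centered} if in every connected subgraph of $G$ that receives at most $p$ colors, some color occurs exactly once.
\end{definition}

\begin{definition}[\cite{PS}]
A class $\Cc$ admits \emph{polynomial centered colorings} of degree $d$ if its members have $p$-centered colorings with $\Oh(p^d)$ colors. They are \emph{polynomial time computable} if they can be found from $G\in\Cc$ and $p$ in time bounded by a polynomial in $|V(G)|$ that does not depend on~$p$.
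\end{definition}

Answering a question of Dvo\v{r}\'ak, Pilipczuk and Siebertz proved the following.

\begin{theorem}[\cite{PS}]\label{thm:PS}
For every proper minor-closed class $\Cc$ there is $d$ such that $\Cc$ admits polynomial time computable polynomial centered colorings of degree $d$.
\end{theorem}

Their proof takes the route described above. D\k{e}bski, Felsner, Micek and Schr\"oder~\cite{DFMS} improved the planar case using the product structure theorem~\cite{DJMMUW} and extended the polynomial bound to excluded topological minors. They also showed that $K_t$-minor-free graphs may need $\Omega(p^{t-2})$ colors. Hodor, La, Micek and Rambaud~\cite{HLMR1,HLMR2} gave a second proof of the polynomial bound, with the nearly optimal degree $t-1$. They start from a layered form~\cite{DMW17} of the structure theorem. To our knowledge, no earlier proof avoids that theorem.

For the related weak coloring numbers, van den Heuvel et al.~\cite{HOQRS} obtained polynomial bounds by a simple greedy construction, the \emph{chordal partition}. It is noted in~\cite{HLMR1} that no comparable method was known for centered colorings.

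\paragraph*{Our results}
We show that chordal partitions do suffice, and prove Theorem~\ref{thm:PS} in the following explicit form. From now on, all constants hidden in the $\Oh(\cdot)$ notation are absolute.

\begin{theorem}\label{thm:main}
For $t\geq3$ and $p\geq 2$, every $n$-vertex $K_t$-minor-free graph has a $p$-centered coloring with $p^{\Oh(t4^t)}$ colors, which can be computed deterministically in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
\end{theorem}

Theorem~\ref{thm:PS} follows, since a proper minor-closed class excludes some $K_t$ and a $2$-centered coloring is $1$-centered. Our degree is larger than that of~\cite{HLMR1}; the gain is in the proof. It involves no embeddings or tree decompositions, and it uses no result as a black box. The two classical constructions that we need are proved in full.

\paragraph*{Our techniques}
A chordal partition removes parts from $G$ one by one. Each part consists of a few paths that are shortest in the graph remaining at that time. As in~\cite{HLMR1}, we look for the unique color of a connected subgraph $H$ in the earliest part that it meets. As in~\cite{PS}, we tell the vertices of a part apart by their positions along its paths. Positions can only be recorded modulo a polynomial in $p$. So we must \emph{confine} $H$: if $H$ has few colors, then its vertices in the part should be close to each other.

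In one fixed graph, a confining coloring is easily obtained from the decomposition of Klein, Plotkin and Rao~\cite{KPR}. The difficulty is that distances have to be measured in the remaining graph, which depends on $H$. A vertex therefore has to serve about $p$ nested subgraphs at once, and the product of $p$ confining colorings has exponentially many colors.

The new ingredient, Lemma~\ref{lem:nested}, removes this difficulty. In each of the nested subgraphs, we move every vertex to a nearby \emph{anchor}, in such a way that a short step changes only a bounded number of the anchors. A vertex then records colors only for the anchors that change near it. The anchors are built by a merging operation that loses a constant factor in distances. We arrange the merges in a binary tree of depth $\Oh(\log p)$, so the total loss is polynomial.

\paragraph*{Applications}
In~\cite{PS}, Theorem~\ref{thm:PS} is used to find a $p$-vertex subgraph in an $n$-vertex graph from a fixed proper minor-closed class in time $2^{\Oh(p\log p)}\cdot n^{\Oh(1)}$ and polynomial space, where the constants depend on the class. That algorithm needs the structure theorem only to compute the coloring. With Theorem~\ref{thm:main} it no longer does.

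\section{Confining colorings}\label{sec:confine}

\paragraph*{Preliminaries}
Throughout, $t\geq3$ and $p\geq2$ are integers and $G$ is a finite, simple, $K_t$-minor-free graph on $n$ vertices. Lemmas stated for $G$ also apply to its subgraphs. We write $[k]=\{1,\ldots,k\}$ and put
\[
m=2^t,\qquad \beta=24t^2,\qquad \gamma=19m\beta.
\]
The letters $r$ and $D$ denote positive integers. The \emph{$r$-ball} around $v$ is the set of vertices at distance at most $r$ from $v$. For $X\subseteq V(G)$, let $d_X(v)$ be the distance from $v$ to $V(G)\setminus X$, possibly infinite. Thus $d_X(u)\leq d_X(v)+\dist_G(u,v)$, and $d_X(v)>r$ if and only if $X$ contains the $r$-ball around $v$. Running times are discussed at the end of Section~\ref{sec:main}.

\subsection{Confinement in one graph}

The first lemma is the theorem of Klein, Plotkin and Rao~\cite{KPR,FT}, in the form observed by Krauthgamer et al.~\cite{KLMN}. We include the standard argument; see also~\cite{Lee}.

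\begin{lemma}\label{lem:cover}
For every $r$ there are $m$ partitions of $V(G)$, whose members we call \emph{clusters}, such that every $r$-ball is contained in a cluster, and any two vertices of a cluster are at distance at most $\beta r$ in $G$.
\end{lemma}

\begin{proof}
Let $\rho=4r$. To \emph{chop} a connected graph with offset $o\in\{0,2r\}$, call the distance from its first vertex (in a fixed order of $V(G)$) the \emph{depth}. For each $b\equiv o\pmod\rho$, take the components of the subgraph induced by the depths in $[b,b+\rho)$. Starting from the components of $G$, chop all current pieces in each of $t$ rounds, using one offset per round. The $m$ sequences of offsets give $m$ partitions. An $r$-ball of $G$ that lies in a piece occupies at most $2r+1$ consecutive depths there, so one of the two offsets leaves it whole. Hence every $r$-ball lies in a cluster.

Let $H_0\supseteq\cdots\supseteq H_t$ be successive pieces, where $H_0$ is a component of $G$, and suppose that two vertices of $H_t$ are at distance more than $\beta r=6\rho t^2$ in $G$. As $H_t$ is connected, it has vertices $x_1,\ldots,x_t$ with $\dist_G(x_1,x_j)=(j-1)(6\rho t+1)$. These are pairwise more than $6\rho t$ apart. For $a=t,\ldots,0$ we find in $H_a$ a collection of $t-a$ disjoint connected sets, called \emph{hubs}, and connected sets $X_1,\ldots,X_t$ such that for each $j$:
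\begin{itemize}[nosep]
\item $x_j\in X_j$ and $|X_j|\leq 3\rho(t-a)+1$;
\item $X_j$ is disjoint from and adjacent to every hub; and
\item some $y_j\in X_j$ is at distance at least $\rho$ in $H_a$ from every hub.
\end{itemize}
For $a=t$ take $X_j=\{x_j\}$. To pass from $a$ to $a-1$, let $[b,b+\rho)$ be the interval of depths in $H_{a-1}$ that produced $H_a$. Since $x_1$ and $x_2$ are more than $6\rho$ apart, $b\geq2\rho$. The new hub consists of all vertices of depth at most $b-2\rho$. Extend $X_j$ by a path of decreasing depth from $y_j$ to depth $b-2\rho+1$. This path misses the old hubs: it makes fewer than $\rho$ steps in $H_a$ and then has depth below $b$. Its vertex of depth $b-\rho$ is at distance at least $\rho$ from both $H_a$ and the new hub, and becomes the new $y_j$.

For $a=0$ the sets $X_j$ are pairwise disjoint, as they lie in the $3\rho t$-balls around the vertices $x_j$. With the hubs they form a $K_{t,t}$ minor. Hence $G$ has a $K_t$ minor, a contradiction.
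\end{proof}

To get a confining coloring we record distances to the boundaries of clusters, a familiar device in metric embeddings~\cite{Rao}.

\begin{lemma}\label{lem:single}
For every $D$ there is a coloring of $G$ with $(p+1)^m$ colors with the following property. If a sequence of vertices receives at most $p$ colors and its consecutive terms are at distance at most $D$, then its ends are at distance at most $\beta pD$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} with $r=pD$. For each of the $m$ partitions, the color of $v$ records the number $\min(\lceil d_X(v)/D\rceil,\,p+1)$, where $X$ is the cluster of $v$ in that partition.

Given a sequence as in the statement, take a cluster $X$ containing the $r$-ball around its first term. The corresponding number starts at $p+1$ and changes by at most $1$ per step inside $X$. Just before the sequence leaves $X$, it must equal $1$. Leaving $X$ would thus require $p+1$ colors, so both ends lie in $X$.
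\end{proof}

\subsection{Lifting to nested subgraphs}

Given $h\colon V(G)\to\Z$, we call $h(v)$ the \emph{level} of $v$, and write $G_k$ for the subgraph induced by the vertices of level at least $k$.

\begin{definition}
An \emph{$(h,D)$-chain} is a non-empty sequence of vertices in which any two consecutive terms $u,v$, named so that $h(u)\leq h(v)$, satisfy $h(v)\leq h(u)+1$ and $\dist_{G_{h(u)}}(u,v)\leq D$.
\end{definition}

\begin{lemma}\label{lem:nested}
There is an integer $c=\Oh(t)$ such that for all $h$ and $D$, the graph $G$ has a coloring with $p^{\Oh(m^2)}$ colors with the following property. If an $(h,D)$-chain receives at most $p$ colors and has lowest level $i$, then its ends are at distance at most $p^cD$ in $G_i$.
\end{lemma}

We prepare for the proof with two lemmas. Call a family $(f_i)_{i\in I}$ of maps defined on $V(G)$ \emph{$(r,k)$-calm} if on every $r$-ball at most $k$ of the maps are non-constant. Two families \emph{differ in $k$ places} if, at each vertex, their values disagree for at most $k$ of their common indices. The first lemma makes a family calmer by staggering the places where its maps change.

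\begin{lemma}\label{lem:calm}
For every $(\gamma r,3m)$-calm family $(f_i)_{i\in I}$ there is an $(r,m)$-calm family $(g_i)_{i\in I}$ such that each value $g_i(v)$ equals $f_i(z)$ for some $z$ in the $\gamma r$-ball around $v$. In particular, the two families differ in $3m$ places.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} with radius $9mr$, order all clusters linearly, and choose a vertex $z_X$ in each cluster $X$. Let $I_X$ be the set of indices $i$ for which $f_i$ is non-constant on the $\gamma r$-ball around $z_X$. As $|I_X|\leq3m$, we may choose a map
\[
\theta_X\colon I\to\{3r,6r,\ldots,9mr\}
\]
that is injective on $I_X$. Put $g_i(v)=f_i(z_X)$, where $X$ is the first cluster with $d_X(v)\geq\theta_X(i)$. Such a cluster exists, because some cluster contains the $9mr$-ball around $v$. Moreover $v\in X$, so $\dist(v,z_X)\leq 9m\beta r\leq\gamma r$.

Fix $v$, and suppose that $g_i(u)\neq g_i(v)$ for some $u$ in the $r$-ball around $v$. Let $X$ and $Y$ be the clusters defining these two values, and let $Z$ be the earlier of them. We have $f_i(z_X)\neq f_i(z_Y)$ and $\dist(z_X,z_Y)\leq18m\beta r+r\leq\gamma r$, so $i\in I_Z$. Exactly one of $d_Z(u)$ and $d_Z(v)$ is at least $\theta_Z(i)$, and therefore
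\[
|d_Z(v)-\theta_Z(i)|\leq r.
\]
This implies $v\in Z$, which leaves at most $m$ choices for $Z$. For each of them, at most one $i\in I_Z$ satisfies the inequality. So at most $m$ maps $g_i$ are non-constant on the ball.
\end{proof}

The second lemma provides the anchors. A vertex $v$ of level $k$ will use $f^k_i(v)$ as its anchor in $G_i$. The order of the merges imitates counting in skew binary~\cite{Myers}, where an increment causes at most one carry.

\begin{lemma}\label{lem:anchors}
Fix $h$, $D$ and $q\geq1$, and put $K=2^q-1$ and $R=2\gamma^{2q}D$. There are families $F^k=(f^k_i)_{i\in[k]}$ of maps $f^k_i\colon V(G_k)\to V(G_i)$, for $k\in[K]$, such that:
\begin{enumerate}[label=\textup{(A\arabic*)},nosep]
\item\label{a:near} $\dist_{G_i}(v,f^k_i(v))\leq R$ for all $i\leq k$ and $v\in V(G_k)$;
\item\label{a:calm} $F^k$ is $(D,2m)$-calm in $G_k$; and
\item\label{a:next} for $k>1$, the families $F^{k-1}$ and $F^k$ differ in $6m$ places on $G_k$.
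\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq j\leq2q$ let $r_j=\gamma^{2q-j}D$. A \emph{bundle of rank $j$ on $G_k$} is a family of maps $f_i\colon V(G_k)\to V(G_i)$, indexed by a subset of $[k]$, that is $(r_j,m)$-calm in $G_k$ and satisfies
\[
\dist_{G_i}(v,f_i(v))\leq r_0+\cdots+r_{j-1}\qquad\text{for all $i$ and $v$.}
\]
A bundle of rank $j$ also has every larger rank. It remains a bundle when restricted to $G_{k'}$ for $k'\geq k$, and we make such restrictions tacitly. The identity map of $G_k$, with index $k$, forms on its own a bundle $\id_k$ of rank $0$.

Take at most three bundles of rank $j<2q$ on $G_k$, with disjoint index sets. Apply Lemma~\ref{lem:calm} to their union, in $G_k$ and with $r=r_{j+1}$. Since $G_k\subseteq G_i$ for all their indices $i$, the result is a bundle of rank $j+1$. We call it their \emph{merge}. It differs from the union in $3m$ places.

\begin{claim}
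Let $j\in[q]$ and $s\geq0$ satisfy $s+2^j-1\leq K$, and let $A$ be a bundle of rank $2q-j$ on $G_{s+1}$ indexed by $[s]$. Then there are families $F^{s+1},\ldots,F^{s+2^j-1}$ such that each $F^k$ is indexed by $[k]$ and is a union of two bundles on $G_k$, and consecutive families satisfy \ref{a:next}. Moreover, the first is $A\cup\id_{s+1}$, and the last is $A\cup B$ for a bundle $B$ of rank $j$ on the remaining indices.
\end{claim}

\begin{clproof}
For $j=1$ take $A\cup\id_{s+1}$. For $j>1$ put $k=s+2^{j-1}-1$ and $k'=s+2^j-2$. Induction applied to $A$ gives the families up to $F^k=A\cup B'$, where $B'$ has rank $j-1\leq2q-j$. Let $A'$ be the merge of $A$ and $B'$ on $G_{k+1}$; it has rank $2q-(j-1)$. Induction applied to $A'$ gives the families from $F^{k+1}=A'\cup\id_{k+1}$ to $F^{k'}=A'\cup B''$, where $B''$ has rank $j-1$. Finally, put $F^{k'+1}=A\cup B$, where $B$ is the merge of $B'$, $B''$ and $\id_{k'+1}$ on $G_{k'+1}$.

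It remains to check \ref{a:next} at the two junctions. The families $F^k$ and $F^{k+1}$ differ in $3m$ places. Each of $F^{k'}$ and $F^{k'+1}$ differs from $A\cup B'\cup B''$ in $3m$ places, so they differ from each other in $6m$ places.
\end{clproof}

Apply the claim with $j=q$, $s=0$ and $A$ empty. Conditions \ref{a:near} and \ref{a:calm} hold because $r_0+\cdots+r_{2q-1}\leq R$ and $r_{2q}=D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nested}]
We first color the vertices with levels in $[2p]$ and consider only chains within these levels. Choose $q$ with $2p<2^q\leq4p$, apply Lemma~\ref{lem:anchors}, and put $L=2R+D$. For $i\in[2p]$, let $\varphi_i$ be the coloring of $G_i$ given by Lemma~\ref{lem:single} for the distance $2L$.

Let $v$ have level $k$. An index $i\in[k]$ is \emph{unstable at $v$} if $f^k_i$ is non-constant on the $D$-ball around $v$ in $G_k$, or if $i<k$ and $f^{k-1}_i(v)\neq f^k_i(v)$. Give $v$ the color
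\[
\bigl\{\bigl(i,\varphi_i(f^k_i(v))\bigr)\ :\ i\text{ is unstable at }v\bigr\}.
\]
By \ref{a:calm} and \ref{a:next} this set has at most $8m$ elements. The number of colors is thus at most $(1+2p(p+1)^m)^{8m}=p^{\Oh(m^2)}$.

Consider a chain with at most $p$ colors and lowest level $i$. Replace each term $v$ by its anchor $f_i^{h(v)}(v)$, and \emph{mark} this term of the new sequence if $i$ is unstable at $v$. By \ref{a:near}, consecutive anchors are at distance at most $L$ in $G_i$. Two consecutive unmarked anchors are equal. Indeed, if they come from $u$ and $v$ with $h(u)\leq h(v)$, then
\[
f_i^{h(u)}(u)=f_i^{h(u)}(v)=f_i^{h(v)}(v),
\]
by stability at $u$ and at $v$, respectively. Hence the marked anchors form a sequence with steps of length at most $2L$, whose ends are within distance $L$ of the first and the last anchor. This sequence receives at most $p$ colors under $\varphi_i$, because these colors can be read off the colors of the chain. By Lemma~\ref{lem:single}, the ends of the chain are at distance at most
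\[
2\beta pL+2L+2R
\]
in $G_i$. This also holds when no term is marked, as then all anchors coincide. Since $\gamma^{2q}\leq(4p)^{2\log_2\gamma}$ and $\log_2\gamma=\Oh(t)$, the bound is at most $p^cD$ for some $c=\Oh(t)$.

To treat all levels, apply this construction to $h-s$ for every multiple $s$ of $p$. Each vertex is colored twice, once with $s/p$ even and once with $s/p$ odd. Its final color consists of these two colors, in this order, and its level modulo $p+1$. The levels of a chain form an interval, which has at most $p$ elements if the chain has at most $p$ colors. The chain then lies within the levels $s+1,\ldots,s+2p$ for some multiple $s$ of $p$, and the case above applies.
\end{proof}

\section{Chordal partitions}\label{sec:chordal}

We now construct the level functions to which Lemma~\ref{lem:nested} will be applied. For $h\colon V(G)\to\Z$, an \emph{$h$-arch} is a walk of positive length whose two ends have the same value of $h$ and whose internal vertices all have larger values.

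\begin{lemma}\label{lem:levels}
There are functions $h_0,\ldots,h_t\colon V(G)\to\Z$ with $h_0\equiv0$, and a bijection $\pi\colon V(G)\to[n]$, such that for every $a\in[t]$:
\begin{enumerate}[label=\textup{(L\arabic*)},nosep]
\item\label{l:refine} $h_{a-1}(u)<h_{a-1}(v)$ implies $h_a(u)<h_a(v)$;
\item\label{l:step} the ends $u,v$ of every $h_{a-1}$-arch satisfy $|h_a(u)-h_a(v)|\leq1$; and
\item\label{l:pos} the ends $u,v$ of every $h_t$-arch of length $d$ satisfy $|\pi(u)-\pi(v)|\leq t(d+1)$.
\end{enumerate}
\end{lemma}

The proof combines two known constructions. The first is the chordal partition of~\cite{HOQRS}, which goes back to Andreae~\cite{And}; see also~\cite{AGGNT}. The second is the repeated breadth-first layering of a chordal graph, as in~\cite{DMW05,KP}.

\begin{proof}
We split $V(G)$ into connected \emph{parts}, one at a time. We maintain that for every component $C$ of the graph induced by the unused vertices, the parts adjacent to $C$ are pairwise adjacent. There are at most $t-2$ such parts, since together with $C$ they form a clique minor. Choose a component $C$ and a \emph{root} $z$ in it. For each part adjacent to $C$, take a shortest path in $C$ from $z$ to a neighbor of that part. The new part consists of $z$ and these paths. It is adjacent to all parts adjacent to $C$, so the invariant is preserved. It also has at most $t$ vertices at any given distance from $z$ in $C$. Let $\pi$ list the parts one after another, each in order of this distance.

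Order the parts by time of creation, and let $Q$ be their adjacency graph. Every part has at most $t-2$ earlier neighbors, and
\begin{equation}\label{eq:clique}
\text{the earlier neighbors of a part are pairwise adjacent.}
\end{equation}
The functions $h_a$ will be constant on parts. Once $h_a$ is defined, let $Q_a$ be the spanning subgraph of $Q$ formed by the edges whose ends agree in $h_a$. It is a disjoint union of induced subgraphs of $Q$, so it satisfies \eqref{eq:clique} too. For $a\in[t]$, let $\delta_a(P)$ be the distance in $Q_{a-1}$ from $P$ to the earliest part of its component, and put $h_a=nh_{a-1}+\delta_a$. As $0\leq\delta_a<n$, condition \ref{l:refine} holds.

By \eqref{eq:clique}, no internal part of a shortest path in $Q_{a-1}$ is later than both of its neighbors on the path. So shortest paths from the earliest part of a component are increasing. Hence, if $P$ has an earlier neighbor in $Q_{a-1}$, then it has an earlier neighbor $P'$ with $\delta_a(P')=\delta_a(P)-1$. The edge $PP'$ is absent from $Q_a$. Thus $P$ loses an earlier neighbor in each round until none is left, and $Q_t$ has no edges. Further, all other earlier neighbors of $P$ in $Q_{a-1}$ are adjacent to $P'$, so
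\begin{equation}\label{eq:mono}
h_a(P'')\leq h_a(P)\quad\text{for every earlier neighbor $P''$ of $P$ in $Q_{a-1}$.}
\end{equation}

\begin{claim}
Let $0\leq a\leq t$, and let $W$ be a walk in $G$ on which $h_a$ attains its minimum at both ends. List, in order along $W$, the parts of the vertices attaining this minimum. Then consecutive terms are equal or adjacent in $Q_a$, and the earliest part visited by $W$ is on the list.
\end{claim}

\begin{clproof}
This is clear for $a=0$. For $a>0$, by \ref{l:refine} every vertex minimizing $h_a$ on $W$ also minimizes $h_{a-1}$. So the claim applies to $W$ and $a-1$, and our list arises from the list for $a-1$ by deleting the terms on which $h_a$ is not minimal. All of these terms are internal. Delete them one at a time, latest part first. When a term $P$ is deleted, neither of the two terms next to it is later than $P$: for a term yet to be deleted this holds by the choice of $P$, and for any other term by \eqref{eq:mono}. Hence these two terms are equal or adjacent in $Q_{a-1}$, by \eqref{eq:clique}, and the earliest part stays on the list. At the end all terms agree in $h_a$, so the edges between them belong to $Q_a$.
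\end{clproof}

For an arch the list has just two terms. So the ends of an $h_{a-1}$-arch lie in parts that are equal or adjacent in $Q_{a-1}$, which gives \ref{l:step}. The ends of an $h_t$-arch of length $d$ lie in one part $P$, and the arch visits no earlier part. It therefore stays in the component $C$ in which $P$ was created. So the distances in $C$ from the root of $P$ to the two ends differ by at most $d$, which gives \ref{l:pos}.
\end{proof}

\section{Proper minor-closed classes}\label{sec:main}

It remains to apply Lemma~\ref{lem:nested} once to each of the functions $h_1,\ldots,h_t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h_0,\ldots,h_t$ and $\pi$ from Lemma~\ref{lem:levels}. Put $D_a=(p^c+2)^a$ and $\Delta=t(D_t+1)$. For $a\in[t]$, let $\psi_a$ be the coloring given by Lemma~\ref{lem:nested} for $h_a$ and $D_{a-1}$. We color a vertex $v$ with the tuple consisting of
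\[
\psi_a(v)\ \text{ and }\ h_a(v)\bmod(p+1)\ \text{ for all $a\in[t]$,}\qquad\text{and}\qquad\pi(v)\bmod(p\Delta+1).
\]
Since $\Delta=p^{\Oh(t^2)}$, the number of colors is $p^{\Oh(tm^2)}=p^{\Oh(t4^t)}$. Let $H$ be a connected subgraph of $G$ that receives at most $p$ colors.

\begin{claim}\label{cl:short}
For $0\leq a\leq t$, the ends of every $h_a$-arch in $H$ are joined by an $h_a$-arch in $G$ of length at most $D_a$.
\end{claim}

\begin{clproof}
An $h_0$-arch is a single edge. Let $a>0$ and let $W$ be an $h_a$-arch in $H$. By \ref{l:refine}, both ends of $W$ minimize $h_{a-1}$ on $W$. The vertices $v_0,\ldots,v_k$ attaining this minimum, in order along $W$, cut it into $h_{a-1}$-arches. By induction, $v_{j-1}$ and $v_j$ are joined in $G$ by an $h_{a-1}$-arch $W_j$ of length at most $D_{a-1}$. By \ref{l:refine}, the function $h_a$ is larger on the internal vertices of $W_j$ than on any of $v_0,\ldots,v_k$.

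If $k=1$, then $W_1$ is the required arch. Otherwise, the last observation and \ref{l:step} show that $v_1,\ldots,v_{k-1}$ is an $(h_a,D_{a-1})$-chain. It has at most $p$ colors under $\psi_a$, and its lowest level exceeds $h_a(v_0)$. So $v_1$ and $v_{k-1}$ are joined by a path of length at most $p^cD_{a-1}$ on which $h_a$ exceeds $h_a(v_0)$. Together with $W_1$ and $W_k$, this path forms the required arch.
\end{clproof}

Let $S_a$ be the set of vertices minimizing $h_a$ on $H$. By \ref{l:refine},
\[
V(H)=S_0\supseteq S_1\supseteq\cdots\supseteq S_t\neq\emptyset.
\]
Any two vertices of $S_a$ are joined by a path in $H$, and such a path splits into $h_a$-arches with ends in $S_a$. We use this twice.

First, by \ref{l:step} the set $h_a(S_{a-1})$ is an interval of integers. It has at most $p$ residues modulo $p+1$, so its elements have distinct residues. Hence no vertex of $S_{a-1}\setminus S_a$ shares a color with a vertex of $S_a$. As this holds for all $a\in[t]$, the colors used on $S_t$ occur nowhere else in $H$.

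Second, by Claim~\ref{cl:short} and \ref{l:pos}, consecutive elements of $\pi(S_t)$ differ by at most $\Delta$. So the smallest $\min(|S_t|,p+1)$ of them are distinct modulo $p\Delta+1$. Since $H$ has at most $p$ colors, $|S_t|\leq p$ and the vertices of $S_t$ have distinct colors. Thus each vertex of $S_t$ has a color that is unique in $H$, and the coloring is $p$-centered.

Finally, we bound the running time. If $p\geq n$, we give all vertices different colors. Otherwise we follow the proof, in which all integers have $\Oh(t^2\log n)$ bits. The constructions in Lemmas~\ref{lem:cover}, \ref{lem:single}, \ref{lem:calm} and~\ref{lem:levels} consist of breadth-first searches and direct evaluation of the definitions, over at most $mn$ clusters and $4n$ indices. Each takes time $(mn)^{\Oh(1)}$. In each of the $t$ applications of Lemma~\ref{lem:nested}, at most $2n$ shifts $s$ color some vertex, and each of these needs $\Oh(p)$ calls to Lemmas~\ref{lem:single} and~\ref{lem:calm}. The total is $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
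\end{proof}

\section{Conclusions}

The excluded minor entered the proof in only two places, Lemmas~\ref{lem:cover} and~\ref{lem:levels}. The degree is exponential in $t$ only because of the first. Filtser~\cite{Fil} showed that partitions as in Lemma~\ref{lem:cover} exist with $m=\Oh(t^2)$ and $\beta=\Oh(t)$. With these values, the same argument shows that $p^{\Oh(t^5)}$ colors suffice.

Our method does not recover the degree $t-1$ of~\cite{HLMR1}, nor the separate bounds for surfaces in~\cite{PS,DFMS}, whose degree is independent of the genus. It would be interesting to obtain a degree linear in $t$ without the structure theorem.

\end{document}
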